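\documentclass[a4paper,11pt,titlepage=false]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{mathtools}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{construction}[lemma]{Construction}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\tel}{tel}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dist}{dist}
\newcommand{\G}{\mathbb{G}}
\newcommand{\HB}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\LB}{\mathbf{L}}
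\newcommand{\Spc}{\mathbf{Spc}}
\newcommand{\TopGrpd}{\mathbf{TGrpd}}
\newcommand{\GH}{\mathcal{GH}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\defn}[1]{\emph{#1}}

\title{Orbifolds, Universal Bundles and \linebreak Orthogonal Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Juran proved that orthogonal spectra represent cohomology theories on orbifolds whose value at the quotient of a $G$-manifold $M$ is the $G$-equivariant cohomology of $M$. We give a short and direct proof. The orthogonal space of an orbifold is written down explicitly, as a version of Milnor's classifying space whose coordinates are indexed by the vectors of an inner product space. Its Morita invariance and its value on global quotients both follow from one elementary comparison of universal bundles. No orbispaces, Quillen equivalences or $\infty$-categories are needed, and the proof applies to all topological groupoids.
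\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives a direct route from orbifolds to global homotopy theory.

Orbifolds go back to Satake \cite{sat56}. Following Moerdijk and Pronk \cite{mp97}, one treats them as certain Lie groupoids, considered up to essential equivalence. An almost free action of a compact Lie group $G$ on a manifold $M$ gives the global quotient orbifold $G\ltimes M$. The equivalence class of this orbifold determines neither $G$ nor $M$. Equivariant cohomology theories can therefore only yield invariants of orbifolds if they are compatible for different groups. Schwede proposed that the global homotopy type of an orthogonal spectrum supplies this compatibility, see \cite[Preface]{sch18} and \cite[Introduction]{sch20}.

Juran \cite{jur} turned the proposal into a theorem. There is a functor from orbifolds to orthogonal spaces which takes essential equivalences to global equivalences and takes $G\ltimes M$ to the semifree orthogonal space on $M$, up to global equivalence. Every orthogonal spectrum $E$ thus defines Morita invariant cohomology groups of orbifolds with $E^k(G\ltimes M)\cong E^k_G(M)$. These are additive and have Mayer--Vietoris sequences and Atiyah--Hirzebruch spectral sequences.

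Juran starts from the orbispace which Gepner and Henriques \cite{gh07} attach to a groupoid. He transports it along four Quillen equivalences, two due to K\"orschgen \cite{kor18} and two due to Schwede \cite{sch20}, with a cofibrant and a fibrant replacement on the way. Morita invariance comes from a study of mapping groupoids and their realizations. To identify the image of a global quotient, he redoes K\"orschgen's comparison with a $G$-space as an additional variable. More recently, Clough, Cnossen and Linskens \cite{ccl} obtained the global homotopy type of any separated differentiable stack by localizing an $\infty$-topos of sheaves. Their functor takes values in presheaves on the global indexing category, so a comparison of models is again needed to reach orthogonal spaces.

We avoid these comparisons by defining the orthogonal space directly. For a topological groupoid $\G$ and an inner product space $V$, a point of $\BB\G(V)$ is a non-zero continuous function $\rho\colon V\to[0,\infty)$ together with a continuous cocycle
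\[
F\colon\{\rho>0\}\times\{\rho>0\}\longrightarrow\G_1\,,\qquad F(u,v)F(v,w)=F(u,w)\,.
\]
This is visibly functorial and compatible with open subgroupoids, which gives additivity and Mayer--Vietoris sequences. Moreover, $\BB\G$ carries a principal $\G$-bundle. Two explicit formulas show that this bundle is \emph{universal}, and a patching argument shows that every morphism of universal bundles covers a global equivalence. Morita invariance follows because universal bundles pull back along essential equivalences. The value on a global quotient follows because the semifree orthogonal space also carries a universal bundle.

The outcome is Juran's theorem, stated here as Theorems \ref{unstable} and \ref{main}. It holds for all topological groupoids, without smoothness, properness or finiteness of stabilizers. The proof of Theorem \ref{unstable} uses nothing from global homotopy theory except the definition of a global equivalence. Its other ingredients are Urysohn functions, a tubular neighborhood and Haar measure. We do not construct a natural equivalence between $\BB$ and Juran's functor, and the proof does not need one. The two agree on global quotients, and Proposition \ref{fixed} shows that $\BB\G$ has the fixed point spaces prescribed by Gepner and Henriques.

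Most of the ideas have classical origins. The construction is modeled on Milnor's infinite join \cite{mil56}, which was extended to groupoids by Buffet and Lor \cite{bl70} and to equivariant bundles by tom Dieck \cite{td69}. Function spaces were used to build universal equivariant bundles by Murayama and Shimakawa \cite{ms95}. The patching argument is in the style of Dold \cite{dol63}, and comparing two universal bundles through their product is a standard device. That spaces of linear isometric embeddings are universal for compact Lie groups is shown in \cite[Sec.~1.1]{sch18}. Our contribution is to index the join continuously by $V$. This turns it into an orthogonal space which is universal for all compact Lie groups of symmetries at once. The formal passage from orthogonal spaces to cohomology groups follows Schwede and Juran.

\subsection*{Organization of the paper}
Section \ref{sec:orbifolds} fixes the terminology for groupoids and their principal bundles. Section \ref{sec:universal} introduces universal bundles and compares them. In Section \ref{sec:construction} we construct $\BB$ and prove the unstable theorem. Section \ref{sec:cohomology} deduces the theorem on cohomology. Section \ref{sec:further} is not needed for either theorem. It recovers Juran's supplementary results on finite groups and classifying spaces, and his main examples.

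\subsection*{Conventions}
Spaces are compactly generated and weak Hausdorff. Products, subspaces and mapping spaces are formed in this category. Manifolds are smooth, Hausdorff and second-countable. Inner product spaces are real and finite-dimensional, and representations are orthogonal representations on such spaces. The letters $G$ and $K$ denote compact Lie groups.

\section{Orbifolds and Principal Bundles}\label{sec:orbifolds}

This section collects standard definitions and one elementary lemma.

\subsection{Groupoids}

A topological groupoid $\G$ has a space of objects $\G_0$, a space of arrows $\G_1$, and source and target maps $s,t\colon\G_1\to\G_0$. The composite $gh$ is defined if $s(g)=t(h)$. We write $\TopGrpd$ for the category of topological groupoids and continuous functors. A subset $O\subseteq\G_0$ is \defn{invariant} if $s^{-1}(O)=t^{-1}(O)$, and then $\G|_O$ denotes the full subgroupoid on $O$. Invariant open subsets correspond to open subsets of the orbit space $\G_0/\G_1$. For a $G$-space $A$, the \defn{action groupoid} $G\ltimes A$ has objects $A$ and arrows $(g,x)\colon x\to gx$ for $(g,x)\in G\times A$.

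\begin{definition}[Orbifold]
An \defn{orbifold} is a Lie groupoid $\G$ with discrete stabilizer groups for which $(s,t)\colon\G_1\to\G_0\times\G_0$ is proper. Morphisms of orbifolds are smooth functors.
\end{definition}

\begin{definition}[Essential equivalence]\label{essential}
A morphism $f\colon\G\to\HB$ of topological groupoids is an \defn{essential equivalence} if
\begin{enumerate}[label=(\alph*)]
\item the map $\HB_1\times_{s,f}\G_0\to\HB_0$, $(h,x)\mapsto t(h)$, has a section near every point, and
\item the map $(s,f,t)\colon\G_1\to\G_0\times_{f,s}\HB_1\times_{t,f}\G_0$ is a homeomorphism.
\end{enumerate}
\end{definition}

\begin{remark}\label{lie}
For Lie groupoids one asks that the map in (a) be a surjective submersion and that $\G_1$ be the pullback in (b) in the category of manifolds. A surjective submersion has local sections and is transverse to $f\colon\G_0\to\HB_0$. By transversality, the pullback in (b) is the same in manifolds and in spaces. So an essential equivalence of orbifolds is also one of topological groupoids.
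\end{remark}

\subsection{Principal Bundles}

A \defn{$\G$-space} is a space $P$ with an \defn{anchor} $a\colon P\to\G_0$ and a unital, associative action $\G_1\times_{s,a}P\to P$ such that $a(gp)=t(g)$. A \defn{$\G$-map} is a continuous map which preserves anchors and actions.

\begin{definition}[Principal bundle]
A \defn{principal $\G$-bundle} is a $\G$-space $P$ with an invariant map $\pi\colon P\to T$ which has a section near every point of $T$ and for which
\[
\G_1\times_{\G_0}P\longrightarrow P\times_TP\,,\qquad(g,p)\longmapsto(gp,p)
\]
is a homeomorphism. For $p$ and $q$ in the same fiber, $q/p$ denotes the arrow with $(q/p)p=q$.
\end{definition}

Principal bundles can be pulled back along maps of base spaces. We write $P|_N$ for $\pi^{-1}(N)$.

\begin{lemma}\label{bundles}
A section $p$ of a principal $\G$-bundle $P$ over an open set $N$ yields a homeomorphism $\G_1\times_{\G_0}N\to P|_N$, $(g,z)\mapsto gp(z)$. Every $\G$-map between principal $\G$-bundles covers a unique continuous map of base spaces. If it covers the identity, it is a homeomorphism.
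\end{lemma}

\begin{proof}
The inverse of the first map is $q\mapsto(q/p(\pi q),\pi q)$. A $\G$-map $u\colon P\to P'$ takes fibers to fibers, and the induced map on base spaces is locally $\pi'up$. If this is the identity, then $up$ is a section of $P'$, and $u$ becomes the identity in the coordinates given by $p$ and $up$.
\end{proof}

\section{Universal Bundles}\label{sec:universal}

We first define universal bundles over orthogonal spaces. Then we show that every morphism between them covers a global equivalence.

\subsection{Bundles over Orthogonal Spaces}

Let $\LB$ be the topological category of inner product spaces and linear isometric embeddings. An \defn{orthogonal space} is a continuous functor $X$ from $\LB$ to spaces, and $\Spc$ is the category of these. If $V$ is a $K$-representation, then $K$ acts on $X(V)$ by functoriality.

\begin{notation}[Enlarging a representation]
To \defn{enlarge} a $K$-representation $V$ means to replace it by a $K$-representation $V\oplus V'$ and to compose all given maps into a space $X(V)$ with the structure map $X(V)\to X(V\oplus V')$. We keep the names of the maps and of $V$. Taking direct sums shows that any two representations, and any two enlargements of one representation, have a common enlargement.
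\end{notation}

\begin{definition}[Global equivalence, {\cite[Def.~1.1.2]{sch18}}]\label{global}
A morphism $f\colon X\to X'$ of orthogonal spaces is a \defn{global equivalence} if the following holds for every $K$, every $K$-representation $V$ and every $n\ge0$. Given maps $\gamma\colon\partial D^n\to X(V)^K$ and $\beta\colon D^n\to X'(V)^K$ with $\beta|_{\partial D^n}=f\gamma$, one can enlarge $V$ and extend $\gamma$ to a map $l\colon D^n\to X(V)^K$ such that $fl$ and $\beta$ are homotopic in $X'(V)^K$ relative to $\partial D^n$.
\end{definition}

\begin{definition}[Orthogonal bundle]
An \defn{orthogonal $\G$-bundle} is a morphism $Q\to X$ of orthogonal spaces with the structure of a principal $\G$-bundle on each $Q(V)\to X(V)$, such that all structure maps of $Q$ are $\G$-maps. A \defn{morphism} from $Q\to X$ to $Q'\to X'$ is a morphism $Q\to Q'$ of orthogonal spaces which consists of $\G$-maps. By Lemma \ref{bundles}, it covers a morphism $X\to X'$.
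\end{definition}

For a $K$-representation $V$, the group $K$ acts on $Q(V)$ through $\G$-maps. A map between $\G$-spaces with such $K$-actions is called \defn{equivariant} if it is both a $\G$-map and a $K$-map.

Let $\hom(K,\G)\subseteq\map(K,\G_1)$ be the space of continuous homomorphisms $\alpha$ from $K$ to the stabilizer group of some object $x$ of $\G$. We call $e\in Q(V)$ \defn{$\alpha$-fixed} if
\[
a(e)=x\qquad\text{and}\qquad ke=\alpha(k)^{-1}e\quad\text{for all }k\in K\,.
\]

\begin{definition}[Universal bundle]
An orthogonal $\G$-bundle $Q\to X$ is \defn{universal} if it satisfies the following two conditions for every compact Lie group $K$.
\begin{enumerate}[label=(U\arabic*)]
\item For every point of $\hom(K,\G)$ there are an open neighborhood $\Omega$, a $K$-representation $V$ and a continuous map $e\colon\Omega\to Q(V)$ such that $e(\alpha)$ is $\alpha$-fixed for all $\alpha\in\Omega$.
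\item For every $K$-representation $V$, the two projections $Q(V)\times_{\G_0}Q(V)\to Q(V)$ become homotopic through equivariant maps after enlarging $V$ in the target.
\end{enumerate}
\end{definition}

\subsection{Comparison between Universal Bundles}

\begin{proposition}\label{comparison}
A morphism between universal $\G$-bundles covers a global equivalence.
\end{proposition}

The proof consists of two applications of the following lemma.

\begin{lemma}\label{extension}
Let $Q\to X$ be a universal $\G$-bundle. Let $P\to T$ be a principal $\G$-bundle over a compact metrizable space, and let $K$ act on $P$ through $\G$-maps covering the identity. Let $C\subseteq N\subseteq T$ with $C$ closed and $N$ open in $T$, and let $u\colon P|_N\to Q(V)$ be equivariant. After enlarging $V$, there is an equivariant map $P\to Q(V)$ which agrees with $u$ over $C$.
\end{lemma}

\begin{proof}
We first construct equivariant maps locally. Choose a section $p$ near a point $z_0\in T$. The equation
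\[
kp(z)=\alpha_z(k)^{-1}p(z)
\]
defines arrows $\alpha_z(k)$ which depend continuously on $(z,k)$. Each $\alpha_z$ is a homomorphism because the two actions commute. Let $e\colon\Omega\to Q(V')$ be given by (U1) at the point $\alpha_{z_0}$. By Lemma \ref{bundles}, the formula $gp(z)\mapsto g\,e(\alpha_z)$ defines a $\G$-map $u'\colon P|_{N'}\to Q(V')$ over an open neighborhood $N'$ of $z_0$. It is a $K$-map because $e(\alpha_z)$ is $\alpha_z$-fixed.

The compact set $T\setminus N$ is covered by finitely many such sets $N'$, which we may choose disjoint from $C$. By induction, it suffices to find an equivariant map over $N\cup N'$ which agrees with $u$ over $N\setminus N'$. We may assume $V'=V$. Let $(J_\theta)_{\theta\in[0,1]}$ be a homotopy from the first to the second projection as in (U2). The sets $N\setminus N'$ and $N'\setminus N$ are disjoint and closed in the metrizable space $N\cup N'$. So there is a continuous function $\theta\colon N\cup N'\to[0,1]$ which is $0$ near the first set and $1$ near the second. Over $N\cap N'$ we take the map
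\[
q\longmapsto J_{\theta(\pi q)}\bigl(u(q),u'(q)\bigr)\,.
\]
In the enlarged target it agrees with $u$ near $N\setminus N'$ and with $u'$ near $N'\setminus N$. Hence it extends by $u$ and $u'$ to an equivariant map over $N\cup N'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{comparison}]
Let $h\colon Q\to Q'$ cover $f\colon X\to X'$, and let $\gamma$ and $\beta$ be as in Definition \ref{global}. We may precompose $\beta$ with $z\mapsto z/\max(|z|,1/2)$, since this map is homotopic to the identity relative to $\partial D^n$. Extend $\gamma$ radially to $N=\{|z|>1/2\}$. Then $\beta|_N=f\gamma$.

Let $P=\beta^*Q'(V)$, with canonical map $b\colon P\to Q'(V)$. As $\beta$ takes values in fixed points, $K$ acts on $P$ over the identity of $D^n$, and $b$ is equivariant. By Lemma \ref{bundles}, $h$ induces an equivariant homeomorphism $\gamma^*Q(V)\cong P|_N$. This gives an equivariant map $P|_N\to Q(V)$ which covers $\gamma$ and whose composite with $h$ is $b$. After enlarging $V$, Lemma \ref{extension} for $Q$ yields an equivariant map $u\colon P\to Q(V)$ which agrees with it over $\{|z|\ge2/3\}$. So $u$ covers a map $l\colon D^n\to X(V)^K$ which equals $\gamma$ on $\partial D^n$.

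Now consider the bundle $P\times[0,1]$ over $D^n\times[0,1]$. Map it to $Q'(V)$ by $hu$ over $D^n\times[0,1/2)$, by $b$ over $D^n\times(1/2,1]$, and by their common value over $\{|z|>2/3\}\times[0,1]$. This defines an equivariant map over an open neighborhood of the boundary of $D^n\times[0,1]$. After enlarging $V$ again, Lemma \ref{extension} for $Q'$ yields an equivariant map $P\times[0,1]\to Q'(V)$ with the same values over the boundary. It covers a homotopy in $X'(V)^K$ from $fl$ to $\beta$ relative to $\partial D^n$.
\end{proof}

\section{Orbifolds as Orthogonal Spaces}\label{sec:construction}

This section proves the following theorem. By Remark \ref{lie}, it applies in particular to orbifolds. For a faithful $G$-representation $U$ and a $G$-space $A$, the \defn{semifree orthogonal space} is
\[
\LB_{G,U}A=\LB(U,-)\times_GA\,,
\]
the quotient by the action $g(\psi,x)=(\psi g^{-1},gx)$.

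\begin{theorem}\label{unstable}
There is a functor $\BB\colon\TopGrpd\to\Spc$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item It takes essential equivalences to global equivalences.
\item For a faithful $G$-representation $U$ and a $G$-space $A$, there is a zig-zag of two global equivalences between $\BB(G\ltimes A)$ and $\LB_{G,U}A$, natural in $A$.
\item For an invariant open subset $O\subseteq\G_0$, the space $\BB(\G|_O)(V)$ is an open subspace of $\BB\G(V)$. The assignment $O\mapsto\BB(\G|_O)(V)$ preserves all unions and finite intersections.
\end{enumerate}
\end{theorem}

\subsection{A Continuous Version of Milnor's Construction}

For a space $Z$, let $CZ=\{0\}\sqcup\bigl((0,\infty)\times Z\bigr)$ be the open cone. Its first coordinate is called the \defn{radius}. We give $CZ$ the compactly generated refinement of the topology generated by the open subsets of $(0,\infty)\times Z$ and the sets of points of radius less than $\varepsilon$, for $\varepsilon>0$. A map from a space to $CZ$ is then continuous if and only if its radius is continuous and its $Z$-coordinate is continuous where the radius is positive. Two such maps differ on an open set, so $CZ$ is weak Hausdorff.

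A \defn{weight} on an inner product space $V$ is a continuous function $\rho\colon V\to[0,\infty)$ which is not identically zero. We put $V_\rho=\{\rho>0\}$.

\begin{construction}[Functors $\BB$ and $\EE$]
Let $\G$ be a topological groupoid.
\begin{itemize}
\item A point of $\BB\G(V)$ is a weight $\rho$ on $V$ with a continuous map $F\colon V_\rho\times V_\rho\to\G_1$ such that $F(u,v)F(v,w)$ is defined and equal to $F(u,w)$ for all $u,v,w\in V_\rho$.
\item A point of $\EE\G(V)$ is a weight $\rho$ on $V$ with a continuous map $\sigma\colon V_\rho\to\G_1$ such that $t\circ\sigma$ is constant.
\end{itemize}
We topologize $\EE\G(V)$ as a subspace of $\map(V,C\G_1)$. We topologize $\BB\G(V)$ as a subspace of $\map(V\times V,C\G_1)$, using $\rho(v)\rho(w)$ as the radius at $(v,w)$. Note that $\rho$ is recovered as the square root of the radius on the diagonal. The exponential law gives the following criterion, which proves the continuity of all maps defined by formulas below.
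\begin{quote}
A family $(\rho_z,F_z)$ or $(\rho_z,\sigma_z)$, indexed by the points $z$ of a space, is continuous if and only if $\rho_z(v)$ and $F_z(v,w)$ or $\sigma_z(v)$ are jointly continuous in all variables on their domains.
\end{quote}
A linear isometric embedding $\varphi\colon V\to W$ acts on $\rho$, $F$ and $\sigma$ by precomposition with the adjoint $\varphi^*\colon W\to V$. This preserves weights because $\varphi^*$ is surjective. So $\BB\G$ and $\EE\G$ are orthogonal spaces. A morphism of groupoids acts on $F$ and $\sigma$ by postcomposition.

The anchor of $(\rho,\sigma)$ is the value of $t\circ\sigma$, and $\G$ acts by $g(\rho,\sigma)=(\rho,g\sigma)$. Finally, we define
\[
\pi\colon\EE\G\longrightarrow\BB\G\,,\qquad\pi(\rho,\sigma)=(\rho,F)\quad\text{with}\quad F(v,w)=\sigma(v)^{-1}\sigma(w)\,.
\]
\end{construction}

\begin{proposition}\label{milnor}
The morphism $\pi\colon\EE\G\to\BB\G$ is a universal $\G$-bundle.
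\end{proposition}

\begin{proof}
The open sets $\{\rho(v)>0\}$, for $v\in V$, cover $\BB\G(V)$. Over such a set the anchor is the continuous map $t(\sigma(v))$, and $(\rho,F)\mapsto(\rho,F(v,-))$ is a section of $\pi$. If $(\rho,\sigma)$ and $(\rho,\sigma')$ lie in the same fiber, then $g=\sigma'(v)\sigma(v)^{-1}$ is independent of $v\in V_\rho$. It is the unique arrow with $g\sigma=\sigma'$, and it varies continuously because locally one $v$ can be used. So $\pi$ is an orthogonal $\G$-bundle.

For (U1), choose a faithful $K$-representation $U$. Let $K$ act by left multiplication on $V=\End(U)$ with the Hilbert--Schmidt inner product. Then $K$ is a compact submanifold of $V$. By the tubular neighborhood theorem there is an $\varepsilon>0$ such that every $v$ with $\dist(v,K)<\varepsilon$ has a unique nearest point $\kappa(v)\in K$, depending continuously on $v$. Uniqueness gives $\kappa(kv)=k\kappa(v)$. Put $\rho(v)=\max(0,\varepsilon-\dist(v,K))$ and
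\begin{equation}\label{section}
e\colon\hom(K,\G)\longrightarrow\EE\G(V)\,,\qquad e(\alpha)=(\rho,\alpha\circ\kappa)\,.
\end{equation}
An element $k\in K$ acts on $\EE\G(V)$ by precomposition with $k^{-1}$. Since $\rho$ is invariant and $\alpha(\kappa(k^{-1}v))=\alpha(k)^{-1}\alpha(\kappa(v))$, the point $e(\alpha)$ is $\alpha$-fixed.

For (U2), let $V$ be any $K$-representation and enlarge it to $V\oplus\R$, with trivial action on $\R$. Regard two points $e,e'\in\EE\G(V)$ with the same anchor as maps $V\to C\G_1$. For $\theta\in[0,1]$ and $(v,r)\in V\oplus\R$, put $\lambda=\cos(\pi\theta)+r\sin(\pi\theta)$ and
\begin{equation}\label{join}
J_\theta(e,e')(v,r)=
\begin{cases}
\lambda\cdot e(v)&\text{if }\lambda\ge0\,,\\
|\lambda|\cdot e'(v)&\text{if }\lambda\le0\,,
\end{cases}
\end{equation}
where scalars multiply the radius. The radius of this expression is continuous in all variables. So is its $\G_1$-coordinate, whose domain lies in the union of the disjoint open sets $\{\lambda>0\}$ and $\{\lambda<0\}$. For each $\theta$ there is an $r$ with $\lambda\neq0$, so the radius is a weight. Thus $J_\theta(e,e')\in\EE\G(V\oplus\R)$. Each $J_\theta$ is equivariant. For $\theta=0$ we have $\lambda=1$ and obtain the image of $e$. For $\theta=1$ we have $\lambda=-1$ and obtain the image of $e'$.
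\end{proof}

\subsection{Essential Equivalences and Open Subgroupoids}

\begin{proof}[Proof of Theorem \ref{unstable}(i)]
Let $f\colon\G\to\HB$ be an essential equivalence. Put $Q=\G_0\times_{\HB_0}\EE\HB$, with anchor $(x,e)\mapsto x$ and action $g(x,e)=(t(g),f(g)e)$.

We check that $Q\to\BB\HB$ is an orthogonal $\G$-bundle. Let $p$ be a local section of $\EE\HB(V)$. By Definition \ref{essential}(a), there are locally continuous choices of objects $x(z)\in\G_0$ and arrows $h(z)\colon f(x(z))\to a(p(z))$. Then $z\mapsto(x(z),h(z)^{-1}p(z))$ is a local section of $Q(V)$. If $(x,e)$ and $(x',e')$ lie in the same fiber, then by Definition \ref{essential}(b) the arrow $e'/e\colon f(x)\to f(x')$ lifts uniquely and continuously to an arrow $x\to x'$. So $Q(V)$ is principal.

There is a morphism of orthogonal $\G$-bundles
\[
\EE\G\longrightarrow Q\,,\qquad e\longmapsto\bigl(a(e),(\EE f)(e)\bigr)\,,
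\]
and it covers $\BB f$. Morphisms preserve $\alpha$-fixed points, so $Q$ inherits (U1) from $\EE\G$. It inherits (U2) from $\EE\HB$ through the homotopy $((x,e),(x,e'))\mapsto(x,J_\theta(e,e'))$. By Proposition \ref{comparison}, $\BB f$ is a global equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unstable}(iii)]
For $(\rho,F)\in\BB\G(V)$, the objects $s(F(v,v))$ with $v\in V_\rho$ all lie in one orbit. The subset $\BB(\G|_O)(V)$ consists of the points for which this orbit lies in $O$. This proves the claim about unions and intersections. The subset is open because it is the union over $v\in V$ of the open sets $\{\rho(v)>0,\ s(F(v,v))\in O\}$. By the continuity criterion, its topology is the subspace topology.
\end{proof}

\subsection{Global Quotients}

Let $\G=G\ltimes A$. A principal $\G$-bundle is the same as a principal $G$-bundle with a $G$-map from its total space to $A$. The group $G$ acts freely and smoothly on the Stiefel manifold $\LB(U,V)$, which is therefore a principal $G$-bundle over its orbit space. Consequently, so is $\LB(U,V)\times Y$ for every $G$-space $Y$. Taking $Y=A$ and $Y=\EE\G(V)$, we obtain orthogonal $\G$-bundles
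\[
Q'=\LB(U,-)\times A\longrightarrow\LB_{G,U}A\qquad\text{and}\qquad Q''=\LB(U,-)\times\EE\G\longrightarrow\LB(U,-)\times_G\EE\G\,.
\]

\begin{lemma}\label{stiefel}
The bundle $Q'$ is universal.
\end{lemma}

\begin{proof}
A point of $\hom(K,\G)$ is a pair of a continuous homomorphism $\alpha\colon K\to G$ and a point $x\in A^{\alpha(K)}$. The point $(\psi,x)\in Q'(V)$ is fixed for this pair if and only if $k\psi=\psi\alpha(k)$ for all $k\in K$. To prove (U1) near $(\alpha_0,x_0)$, let $V=\alpha_0^*U$ and apply the usual averaging trick with normalized Haar measure:
\[
S_\alpha=\int_K\alpha_0(k)^{-1}\alpha(k)\,dk\ \in\ \End(U)\,.
\]
Invariance of the measure gives $\alpha_0(k)S_\alpha=S_\alpha\alpha(k)$. In particular, $S_\alpha^*S_\alpha$ commutes with every $\alpha(k)$. The operator $S_\alpha$ depends continuously on $\alpha$ and is the identity for $\alpha=\alpha_0$. So it is invertible for $\alpha$ near $\alpha_0$. There $\psi_\alpha=S_\alpha(S_\alpha^*S_\alpha)^{-1/2}$ is an isometry with $\alpha_0(k)\psi_\alpha=\psi_\alpha\alpha(k)$, and we take $e(\alpha,x)=(\psi_\alpha,x)$.

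For (U2), let $\psi,\psi'\in\LB(U,V)$. In $\LB(U,V\oplus V)$, first follow the path $(\cos\theta\cdot\psi,\sin\theta\cdot\psi')$ and then the path $(\sin\theta\cdot\psi',\cos\theta\cdot\psi')$, both for $0\le\theta\le\pi/2$. This leads from $(\psi,0)$ to $(\psi',0)$, compatibly with the actions of $K$ and $G$. The coordinate in $A$ is kept constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unstable}(ii)]
We have $Q''=Q'\times_A\EE\G$. Both factors are universal, by Lemma \ref{stiefel} and Proposition \ref{milnor}. After a common enlargement, their maps in (U1) and their homotopies in (U2) can be applied factor by factor. So $Q''$ is universal. By Proposition \ref{comparison}, its two projections cover global equivalences
\[
\BB(G\ltimes A)\longleftarrow\LB(U,-)\times_G\EE(G\ltimes A)\longrightarrow\LB_{G,U}A\,.
\]
Both are natural in $A$.
\end{proof}

\section{Orbifolds in Stable Global Homotopy Theory}

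It remains to pass to suspension spectra. From here on we use the basic properties of global spectra from \cite[Ch.~4]{sch18}. None of them involves groupoids or orbispaces.

\subsection{Orbifold Cohomology Theories}\label{sec:cohomology}

Let $\GH$ be the localization of orthogonal spectra at the global equivalences, the morphisms which induce isomorphisms on $\pi_k^G$ for all $k$ and all $G$. The suspension spectrum of an orthogonal space is given by $(\Sigma^\infty_+X)(V)=S^V\wedge X(V)_+$. We use the following facts.
\begin{enumerate}[label=(S\arabic*)]
\item The functor $\Sigma^\infty_+$ preserves global equivalences, and $\pi^G_k(\Sigma^\infty_+X)=0$ for $k<0$ \cite[Cor.~4.1.9, Prop.~4.1.11]{sch18}.
\item The category $\GH$ is triangulated by mapping cone sequences and has products. Wedges are coproducts in $\GH$ \cite[Secs.~4.3, 4.4]{sch18}.
\item Let $U$ be a faithful $G$-representation. The point $[\id_U]$ defines a tautological class in $\pi_0^G(\Sigma^\infty_+\LB(U,-)/G)$, and this class corepresents $\pi_0^G$ on $\GH$ \cite[Thm.~4.4.3(i)]{sch18}.
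\item The spectra whose equivariant homotopy groups vanish in negative, respectively positive, degrees form a $t$-structure on $\GH$. Its heart consists of the Eilenberg--MacLane spectra $HF$ of global functors $F$ \cite[Thm.~4.4.9]{sch18}.
\end{enumerate}

An orthogonal spectrum $E$, given the trivial action, is an orthogonal $G$-spectrum $E_G$. We write $E_G^*$ for the genuine $G$-equivariant cohomology theory which it represents. The next statement is due to Schwede, see \cite[Rem.~4.5.25]{sch18} and \cite[Introduction]{sch20}. We include the standard argument.

\begin{proposition}\label{semifree}
For $G$-CW complexes $A$ there is a natural isomorphism
\[
\GH(\Sigma^\infty_+\LB_{G,U}A,E[k])\cong E^k_G(A)\,.
\]
\end{proposition}

\begin{proof}
The projection and the quotient map give morphisms of orthogonal $G$-spectra
\[
\Sigma^\infty_+A\longleftarrow\Sigma^\infty_+(\LB(U,-)\times A)\longrightarrow(\Sigma^\infty_+\LB_{G,U}A)_G\,.
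\]
The left one is an isomorphism on $\pi_*^H$ for every closed subgroup $H$, since the space of linear isometric embeddings of $U$ into a complete $H$-universe is $H$-contractible \cite[Prop.~1.1.21]{sch18}. Precomposition with this zig-zag defines a map from the left side of the claim to the right side. All three functors of $A$ preserve coproducts and mapping cylinders, so it is a morphism of additive cohomology theories on $G$-CW complexes. For $A=G/H$ we have $\LB_{G,U}A=\LB(U,-)/H$, and the map is evaluation at the tautological class, with target $\pi_0^H(E[k])$. It is bijective by (S3). Hence it is bijective for all $A$.
\end{proof}

\begin{definition}[Cohomology of a groupoid]
For an orthogonal spectrum $E$, a topological groupoid $\G$ and an integer $k$, we put
\[
E^k(\G)=\GH(\Sigma^\infty_+\BB\G,E[k])\,.
\]
This abelian group is contravariant in $\G$ and covariant in $E$.
\end{definition}

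\begin{theorem}\label{main}
Let $E$ be an orthogonal spectrum. The functors $E^k$ have the following properties on topological groupoids, and in particular on orbifolds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item They take essential equivalences to isomorphisms.
\item For smooth $G$-manifolds $M$, and more generally for $G$-CW complexes, there is a natural isomorphism $E^k(G\ltimes M)\cong E^k_G(M)$.
\item The inclusions induce an isomorphism $E^k(\coprod_i\G^i)\cong\prod_iE^k(\G^i)$.
\item If two invariant open sets $O$ and $O'$ cover $\G_0$, there is a long exact sequence
\[
\dots\to E^k(\G)\to E^k(\G|_O)\oplus E^k(\G|_{O'})\to E^k(\G|_{O\cap O'})\to E^{k+1}(\G)\to\dots
\]
in which the maps of degree zero are the pair of restrictions and the difference of restrictions.
\item There is a spectral sequence with $E_2^{p,q}=(H\underline\pi_{-q}E)^p(\G)$ which converges conditionally to $E^{p+q}(\G)$.
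\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Theorem \ref{unstable}(i) and (S1). Part (ii) follows from Theorem \ref{unstable}(ii), (S1) and Proposition \ref{semifree}, since smooth $G$-manifolds admit $G$-CW structures \cite[Cor.~7.2]{ill83}. By Theorem \ref{unstable}(iii), $\BB$ preserves disjoint unions. The functor $\Sigma^\infty_+$ takes these to wedges, which proves (iii).

For (iv), let $Z$ be the double mapping cylinder of $\BB(\G|_O)\leftarrow\BB(\G|_{O\cap O'})\to\BB(\G|_{O'})$. By Theorem \ref{unstable}(iii), $Z(V)^K$ is the double mapping cylinder of a cover of $\BB\G(V)^K$ by two open sets. The projection from such a cylinder to the covered space is a weak equivalence \cite[Prop.~3.2]{di}. So $Z\to\BB\G$ satisfies Definition \ref{global} without any enlargement. The functor $\Sigma^\infty_+$ preserves double mapping cylinders, and (S1) and (S2) give a distinguished triangle
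\[
\Sigma^\infty_+\BB(\G|_{O\cap O'})\to\Sigma^\infty_+\BB(\G|_O)\vee\Sigma^\infty_+\BB(\G|_{O'})\to\Sigma^\infty_+\BB\G\to\Sigma^\infty_+\BB(\G|_{O\cap O'})[1]\,.
\]
Mapping it into the shifts of $E$ yields the sequence.

For (v) we use the tower of connective covers $E_{\ge n}$ from (S4), as Juran does. Its layers are $(H\underline\pi_nE)[n]$, so the groups $(E_{\ge n})^k(\G)$ belong to an exact couple with the stated $E_2$-term. Since $\Sigma^\infty_+\BB\G$ is connective, $(E_{\ge n})^k(\G)\to E^k(\G)$ is bijective for $n\le-k$. By (S3), each $\pi_j^G$ preserves products, and it vanishes on $E_{\ge n}$ for $n>j$. Hence $\id-\mathrm{shift}$ is an automorphism of $\prod_{n\ge0}E_{\ge n}$ in $\GH$. It follows that $\lim$ and $\lim^1$ of the tower $(E_{\ge n})^k(\G)$ vanish. This is conditional convergence to the colimit in the sense of \cite[Def.~5.10]{boa99}.
\end{proof}

\subsection{Further Properties and Examples}\label{sec:further}

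We first show that the cohomology of an orbifold only depends on the homotopy groups of $E$ at finite groups.

\begin{proposition}
Let $E'\to E''$ induce isomorphisms on $\pi_*^\Gamma$ for all finite groups $\Gamma$. Then $(E')^*(\G)\to(E'')^*(\G)$ is an isomorphism for every orbifold $\G$.
\end{proposition}

\begin{proof}
Let $E$ be the mapping cone, so that $E_\Gamma$ is trivial for all finite $\Gamma$. Call an open subset of the orbit space \emph{acyclic} if $E^*$ vanishes on the restriction of $\G$ to each of its open subsets. Near any point of its orbit space, an orbifold is essentially equivalent to the action groupoid of a finite group on a manifold \cite[Props.~5.20, 5.26, 5.30]{mm03}. So acyclic sets cover the orbit space, by Theorem \ref{main}(i) and (ii). They are closed under disjoint unions and finite unions, by (iii) and (iv). In particular, relatively compact open sets are acyclic.

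The orbit space is locally compact, Hausdorff and second-countable, so it admits a proper map $h$ to $[0,\infty)$. The relatively compact sets $h^{-1}((j-1,j+1))$ are pairwise disjoint for even $j$, and likewise for odd $j$. Hence the orbit space is a union of two acyclic sets, and $E^*(\G)=0$.
\end{proof}

Next we compute the fixed points of $\BB\G$. We write $\|\G\|$ for the fat realization of the nerve of $\G$, and $\G\ltimes P$ for the action groupoid of a $\G$-space $P$. The groupoid $\G$ acts on $\hom(K,\G)$ by conjugation. The action groupoid is the groupoid of continuous functors from $K$ to $\G$ and natural transformations, which underlies the construction in \cite{gh07,jur}. Choose $K$-representations $V_0\subseteq V_1\subseteq\dots$ which exhaust a complete universe, such that $V_0$ is the representation in \eqref{section} and $V_i\oplus\R\subseteq V_{i+1}$. We write $\tel$ for the mapping telescope.

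\begin{proposition}\label{fixed}
The spaces $\tel_i\BB\G(V_i)^K$ and $\|\G\ltimes\hom(K,\G)\|$ are connected by a zig-zag of weak equivalences which is natural in the topological groupoid $\G$.
\end{proposition}

\begin{proof}
Let $P_i$ be the restriction of $\EE\G(V_i)$ to $\BB\G(V_i)^K$. Every $q\in P_i$ is $\alpha$-fixed for a unique $\alpha=c(q)$, namely $\alpha(k)=q/(kq)$. This defines compatible $\G$-maps $c\colon P_i\to\hom(K,\G)$, and hence natural maps
\[
\tel_i\BB\G(V_i)^K\longleftarrow\tel_i\|\G\ltimes P_i\|\longrightarrow\|\G\ltimes\hom(K,\G)\|\,.
\]
The nerve of $\G\ltimes P_i$ is the \v{C}ech nerve of $P_i\to\BB\G(V_i)^K$. For a map with local sections, the homotopy colimit of the \v{C}ech nerve maps to the base by a weak equivalence \cite[Cor.~1.3]{di}. So the left map is a weak equivalence.

Fat realization commutes with telescopes and preserves degreewise weak equivalences \cite[Thm.~2.2]{erw19}. For the right map it therefore suffices to treat
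\[
\tel_i\bigl(\G_n\times_{\G_0}P_i\bigr)\longrightarrow\G_n\times_{\G_0}\hom(K,\G)\,,
\]
where $\G_n$ is the space of $n$ composable arrows. The map $e$ from \eqref{section} gives compatible sections of the maps $c$. By \eqref{join}, $q\mapsto J_\theta(q,e(c(q)))$ is a homotopy from the structure map $P_i\to P_{i+1}$ to $e\circ c$. It lies over $\hom(K,\G)$ because $J_\theta$ is equivariant. So the displayed map has a section, and every map from a compact space to the telescope can be deformed into this section. It is therefore a weak equivalence.
\end{proof}

We end with the examples treated in \cite{jur}.

\begin{example}[Borel cohomology]
Non-equivariantly, $\Sigma^\infty_+X$ is the homotopy colimit of the desuspensions of its levels $S^i\wedge X(\R^i)_+$. It is thus the suspension spectrum of $\tel_iX(\R^i)$. By Proposition \ref{fixed} for the trivial group, the underlying stable homotopy type of $\Sigma^\infty_+\BB\G$ is naturally $\Sigma^\infty_+\|\G\|$. For an orbifold one may use the ordinary realization $|\G|$ instead, because the degeneracies of the nerve are closed embeddings of submanifolds \cite[Prop.~A.1(iv)]{seg74}. Let $b$ be the right adjoint of the forgetful functor from $\GH$ to the stable homotopy category $\SH$ \cite[Thm.~4.5.1]{sch18}. For every $E$ in $\SH$ and every orbifold $\G$ we obtain a natural isomorphism $(bE)^k(\G)\cong E^k(|\G|)$.
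\end{example}

\begin{example}[Bredon cohomology]
Let $F$ be a global functor. The $G$-spectrum $(HF)_G$ has homotopy groups only in degree zero, so it represents Bredon cohomology with coefficients $F_G\colon G/H\mapsto F(H)$. Theorem \ref{main} gives $(HF)^k(G\ltimes M)\cong H^k_G(M;F_G)$. These groups therefore depend only on the orbifold presented by $G\ltimes M$, and they extend to a cohomology theory on all orbifolds.
\end{example}

\begin{example}[Orbifold $K$-theory]
The periodic global $K$-theory spectrum $\mathbf{KU}$ represents equivariant $K$-theory on finite $G$-CW complexes \cite[Sec.~6.4]{sch18}. For a compact manifold $M$ with an almost free $G$-action, Theorem \ref{main} gives $\mathbf{KU}^0(G\ltimes M)\cong K_G(M)$. This is the Grothendieck group of orbifold vector bundles on $G\ltimes M$ \cite[Prop.~3.6]{alr07}. By a theorem of Pardon \cite{par22}, which is used nowhere else in this paper, every compact orbifold is essentially equivalent to such a quotient.
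\end{example}

\end{document}
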